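\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathfrak g}
\newcommand{\hz}{\mathfrak h_0}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\XX}{\mathbb X_\Theta}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\zb}{{\bar z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{A Short Proof of the Infinitesimal Rigidity of Cyclic Surfaces}
\author{Claude}
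\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the infinitesimal rigidity of irreducible cyclic surfaces, the main theorem of a recent paper of Li and Zhang. It rests on one computation with the Laplacian of a cyclic harmonic bundle. On non-compact surfaces their statement needs a correction: we give a counterexample to it, and we prove rigidity with the admissibility hypothesis placed on the normalized Jacobi field, where it is necessary and sufficient. The original statement is recovered unchanged for closed surfaces, for compactly supported variations, and for the cyclic surfaces attached to alternating surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected oriented surface without boundary, compact or not, and let $G$ be a connected semisimple complex Lie group. A cyclic Higgs bundle with a harmonic metric gives an equivariant minimal surface in the symmetric space of $G$. We ask whether this surface can be moved, to first order, while its holonomy stays fixed.

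The question grew out of Labourie's conjecture that a Hitchin representation has only one equivariant minimal surface \cite{Lab08}, now known to fail in rank at least three \cite{SS}. Labourie \cite{Lab17} settled rank two by lifting minimal surfaces to \emph{cyclic surfaces} and proving that these are infinitesimally rigid. His method was carried to other families in \cite{Col,AC,CT}. Related results were obtained through pseudo-Riemannian geometry by Nie \cite{Nie} and Rungi--Tamburelli \cite{RT}, and through complex harmonic maps by El Emam--Sagman \cite{ES}.

Two works treat an arbitrary cyclic grading. For closed surfaces, Collier--Toulisse--Wentworth \cite[Theorem G]{CTW} obtain rigidity from the geometry of a joint moduli space of Higgs bundles. Li--Zhang \cite{LZ} extend Labourie's method and allow non-compact surfaces. Our aim is a short, self-contained proof in the setting of \cite{LZ}.

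\subsection{Rigidity of cyclic surfaces}

An automorphism $\Theta$ of $G$ of order $m\geqslant3$ determines a grading $\g=\bigoplus\g_j$ and a homogeneous space $\XX=G/H^\Theta$. A cyclic surface in $\XX$ has a Higgs field $\varphi$ with values in $\g_1$. It is $\fc$-cyclic if the component $\varphi_\fc$ along an invariant line $\fc\subset\g_1$ has no zeros. Precise definitions are in Section~\ref{sec:prelim}.

Let $(\rho_t,f_t)$ be a smooth variation of an equivariant cyclic surface $(\rho,f)$, with $\dot\rho_0=0$. Its \textbf{Jacobi field} is $\xi=\dot f_0$. We call the variation \textbf{infinitesimally trivial} if there is a smooth path $\psi_t$ in $\operatorname{Diff}^0(\Sigma)$, with $\psi_0=\mathrm{id}$, such that $f_t\circ\psi_t$ has zero derivative at $t=0$. Theorem 1.1 of \cite{LZ} is the following statement, in which admissibility is a growth condition (Definition~\ref{def:adm}).
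\begin{enumerate}[label=(LZ)]
\item\label{LZ} \emph{If $f$ is irreducible, the variation lifts to a variation of equivariant $\fc$-cyclic surfaces, and $\xi$ is admissible, then the variation is infinitesimally trivial.}
\end{enumerate}

There is exactly one field $\zeta$ that differs from $\xi$ by a vector field tangent to the surface and has zero $\fc$-component. We call it the \textbf{normalized Jacobi field}. Our main result is:

\begin{theorem}\label{thm:main}
Let $(\rho,f)$ be an equivariant irreducible cyclic surface in $\XX$ that lifts to an equivariant $\fc$-cyclic surface. A smooth variation of $(\rho,f)$ with $\dot\rho_0=0$ is infinitesimally trivial if and only if its normalized Jacobi field is admissible.
\end{theorem}

Only the initial surface is required to be $\fc$-cyclic.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, the variation is infinitesimally trivial, and so \ref{LZ} holds, in each of the following cases:
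\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ is closed, or more generally $\xi$ has compact support;
\item $\xi$ is admissible and $|\varphi|/|\varphi_\fc|$ is bounded on the support of $\xi$;
\item $\xi$ is admissible and, at some point, the centralizer of $\varphi$ in $\g_1$ is a line.
\end{enumerate}
\end{corollary}

Case (c) covers the application made in \cite{LZ} to alternating surfaces; see Remark~\ref{rem:alt}.

\subsection{A correction for non-compact surfaces}

We do not prove \ref{LZ} in its literal generality, because it is false.

\begin{theorem}\label{thm:counter}
For $G=\mathrm{PSL}_2\CC\times\mathrm{PSL}_2\CC$ and every $m\geqslant3$, there is a variation on a punctured surface, with $\rho_t$ constant, that satisfies all hypotheses of \ref{LZ} and is not infinitesimally trivial. Its Jacobi field satisfies both of the alternative admissibility conditions of \cite{LZ}.
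\end{theorem}

The proof in \cite[\S5.6]{LZ} passes from $\xi$ to $\zeta$ by a reparameterization, and asserts that the new variation is again admissible. This is the step that fails: the passage divides by $\varphi_\fc$, which may tend to zero at infinity. Thus the argument of \cite{LZ} also needs $\zeta$ to be admissible, and Theorem~\ref{thm:main} contains everything that this argument establishes.

\subsection{The method and its sources}

Split $\g=\hz\oplus\fd\oplus\fn$, where $\hz$ is the isotropy algebra and $\fd$ models the cyclic distribution. The Laplacian $P$ of the harmonic bundle preserves this splitting, and a direct computation shows that $P\xi$ has no $\fn$-component. The $\fn$-component of $\xi$ is therefore killed by $P$, and vanishes by a Bochner formula. After normalization the rest of $\xi$ is also killed by $P$, and vanishes by the same formula.

This computation replaces the Pfaffian systems, the torsion calculation, the five lemmas on derivatives, the three separate Bochner calculations and the special treatment of $m=3$ in \cite[\S5]{LZ}. A horizontal lift replaces the Jordan--Chevalley argument of \cite[\S3.3]{LZ}. No moduli space is used.

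Much is borrowed. Killing components of the Jacobi field by Bochner-type identities is Labourie's idea \cite{Lab17}. The two-step plan, the normalization along $\fc$, and the uses of irreducibility and admissibility come from \cite{LZ}, and our $\fn$-component is made up of the three components treated there. The operator $P$ is the standard Laplacian of a harmonic bundle \cite{Sim}. Its compatibility with a grading goes back to Deligne's K\"ahler identities for variations of Hodge structure \cite{Zuc}. The equations \eqref{eq:u} appear in the work of To\v si\'c \cite{Tos} and in \cite{CTW}, where they describe the kernel of the Levi form of the energy. The cut-off arguments in Lemma~\ref{lem:liouville} are those of Yau \cite{Yau}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:laplacian} introduces $P$. Section~\ref{sec:rigidity} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The appendix proves Theorem~\ref{thm:counter} and is independent of these proofs.

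\section{Preliminaries}\label{sec:prelim}

\subsection{The grading}

For $j\in\mathbb Z/m\mathbb Z$, let $\g_j$ be the $e^{2\pi\mathrm ij/m}$-eigenspace of $\Theta$ on $\g$, and write $x_j$ for the component of $x$ in $\g_j$. Fix a Cartan involution $\tau$ commuting with $\Theta$. Let $H$ be its maximal compact subgroup and $H^\Theta$ the subgroup of $H$ fixed by $\Theta$. Put $x^\dagger=-\tau x$. Then
\[
(\g_j)^\dagger=\g_{-j},\qquad [x,y]^\dagger=-[x^\dagger,y^\dagger].
\]
The Killing form $B$ gives a Hermitian inner product $\langle x,y\rangle=B(x,y^\dagger)$. The $\g_j$ are mutually orthogonal, and $\ad x^\dagger$ is the adjoint of $\ad x$. We call $x$ Hermitian if $x^\dagger=x$, and skew-Hermitian if $x^\dagger=-x$.

Since $m\geqslant3$, the degrees $-1,0,1$ are distinct. Define
\[
\hz=\{x\in\g_0\mid x^\dagger=-x\},\qquad
\fd=\{u+u^\dagger\mid u\in\g_1\},\qquad
\fn=(\hz\oplus\fd)^\perp,
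\]
where $\perp$ refers to $\operatorname{Re}\langle\cdot,\cdot\rangle$. These real subspaces are $H^\Theta$-invariant, and $\hz$ is the Lie algebra of $H^\Theta$. The orthogonal projection onto $\fn$ is
\begin{equation}\label{eq:proj}
\pr_\fn x=x-\tfrac12\bigl(x_0-(x_0)^\dagger\bigr)-\tfrac12\bigl(x_1+x_{-1}+(x_1+x_{-1})^\dagger\bigr).
\end{equation}

\subsection{Cyclic surfaces and their harmonic bundles}

The following are the definitions of \cite{LZ}, written in terms of frames.

\begin{definition}
Let $U\leqslant H^\Theta$ be a closed subgroup with Lie algebra $\mathfrak u$. A smooth map $f\colon\widetilde\Sigma\to G/U$ is a \textbf{cyclic surface} if its local lifts $F$ to $G$ satisfy
\[
F^{-1}\dd F=A+\varphi+\varphi^\dagger,
\]
where $A$ is a $\mathfrak u$-valued $1$-form, $\varphi$ is a $\g_1$-valued $1$-form, and $\varphi$ maps each tangent plane onto a complex subspace of $\g_1$. Given a $U$-invariant complex line $\fc\subset\g_1$, the surface is \textbf{$\fc$-cyclic} if the orthogonal projection $\varphi_\fc$ of $\varphi$ to $\fc$ vanishes nowhere.

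A cyclic surface in $\XX=G/H^\Theta$ is \textbf{irreducible} if its image lies in no orbit of a proper Levi subgroup of $G$.
\end{definition}

Recall that the Levi subgroups of $G$ are the conjugates of the centralizers $L_y$ of Hermitian elements $y\in\g$, and that $L_y\neq G$ when $y\neq0$.

Until the appendix, $(\rho,f)$ is as in Theorem~\ref{thm:main}. Thus $\rho\colon\pi_1(\Sigma)\to G$ is a representation, and $f\colon\widetilde\Sigma\to\XX$ is the irreducible projection of a $\rho$-equivariant $\fc$-cyclic surface in some $G/U$. Each tangent plane is mapped by $\varphi$ isomorphically onto a complex line. Hence $\Sigma$ has a unique complex structure for which $\varphi$ has type $(1,0)$, and we call this Riemann surface $X$.

The pullback of the principal bundle $G\to\XX$ descends to $X$. Let $E$ be the associated bundle with fibre $\g$. It has the unitary connection $\nabla=\dd+\ad A$, which preserves the bracket, the grading and $\dagger$, and the flat connection $D=\nabla+\ad(\varphi+\varphi^\dagger)$. An $H^\Theta$-invariant subspace $V\subset\g$ gives a $\nabla$-parallel subbundle $[V]\subset E$. Using lifts of the $\fc$-cyclic surface, for which $A$ is $\mathfrak u$-valued, we also get a $\nabla$-parallel line bundle $[\fc]\subset[\g_1]$. A subscript $\fc$ denotes orthogonal projection onto it.

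In a holomorphic coordinate $z$, write $\varphi=\phi\,\dd z$, so that
\[
D_z=\nabla_z+\ad\phi,\qquad D_\zb=\nabla_\zb+\ad\phi^\dagger .
\]
Separating degrees in $[D_z,D_\zb]=0$ gives Hitchin's equations
\begin{equation}\label{eq:hitchin}
\nabla_\zb\phi=0,\qquad\nabla_z\phi^\dagger=0,\qquad[\nabla_z,\nabla_\zb]=-\ad[\phi,\phi^\dagger].
\end{equation}

\section{The Laplacian of a cyclic harmonic bundle}\label{sec:laplacian}

For a section $\eta$ of $E$, set
\begin{equation}\label{eq:P}
P\eta=\nabla_z\nabla_\zb\eta-[\phi^\dagger,[\phi,\eta]]
=\nabla_\zb\nabla_z\eta-[\phi,[\phi^\dagger,\eta]].
\end{equation}
The two expressions agree by \eqref{eq:hitchin}. A change of coordinate multiplies $P$ by a positive function. Each expression preserves degrees, and $\dagger$ exchanges the two. So $P$ commutes with $\eta\mapsto\eta_j$ and with $\dagger$, and \eqref{eq:proj} gives
\begin{equation}\label{eq:commute}
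P\circ\pr_\fn=\pr_\fn\circ P .
\end{equation}

\begin{lemma}\label{lem:bochner}
If $P\eta=0$, then
\begin{equation}\label{eq:bochner}
\partial_z\partial_\zb|\eta|^2=|\nabla_z\eta|^2+|\nabla_\zb\eta|^2+|[\phi,\eta]|^2+|[\phi^\dagger,\eta]|^2 .
\end{equation}
In particular $|\eta|^2$ is subharmonic. If it is harmonic, then $\eta=0$.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:P} in
\[
\partial_z\partial_\zb|\eta|^2=|\nabla_z\eta|^2+|\nabla_\zb\eta|^2+\langle\nabla_z\nabla_\zb\eta,\eta\rangle+\langle\eta,\nabla_\zb\nabla_z\eta\rangle
\]
gives \eqref{eq:bochner}. If $|\eta|^2$ is harmonic, then $\eta$ is $\nabla$-parallel and commutes with $\phi$ and $\phi^\dagger$. The same is true of the Hermitian sections $\eta+\eta^\dagger$ and $\mathrm i(\eta-\eta^\dagger)$, so we may assume that $\eta$ is Hermitian.

Fix $x_0\in\widetilde\Sigma$ and $F_0\in G$ above $f(x_0)$, and let $y\in\g$ represent $\eta(x_0)$ in the frame $F_0$. Along any smooth path from $x_0$, take the lift $F(s)$ of $f$ that starts at $F_0$ and has $A(\partial_s)=0$. In this frame $\eta$ is constantly $y$. So $F^{-1}F'=(\varphi+\varphi^\dagger)(\partial_s)$ commutes with $y$, and $F(s)\in F_0L_y$. The image of $f$ thus lies in an orbit of $F_0L_yF_0^{-1}$. Irreducibility forces $y=0$, hence $\eta=0$.
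\end{proof}

\section{Infinitesimal rigidity}\label{sec:rigidity}

\subsection{Jacobi fields}

A \textbf{smooth variation} $(\rho_t,f_t)$ of $(\rho,f)$ is a smooth family of representations $\rho_t$ and $\rho_t$-equivariant cyclic surfaces $f_t$ in $\XX$, equal to $(\rho,f)$ at $t=0$. We always assume $\dot\rho_0=0$. Differentiating $f_t\circ\gamma=\rho_t(\gamma)f_t$ then shows that $\xi=\dot f_0$ descends to $X$. It is a section of $[\fd\oplus\fn]$, the pullback of $\mathrm T\XX$.

\begin{definition}\label{def:adm}
A section $\xi$ of $E$ is \textbf{admissible} if one of the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every smooth subharmonic function $w$ on $X$ with $0\leqslant w\leqslant|\xi|^2$ is constant.
\item\label{A2} For some complete conformal metric $g$, with balls $B_r$ about a fixed point, and some $p>0$,
\[
\liminf_{r\to\infty}\frac1r\int_{B_r}|\xi|^2|\varphi|_g\,\dd\mathrm{vol}_g=0,
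\qquad
\liminf_{r\to\infty}\frac1r\int_{B_r}|\xi|^p\,\dd\mathrm{vol}_g=0 .
\]
\end{enumerate}
\end{definition}

Condition (i) of \cite[Definition 5.8]{LZ} puts $|\xi|^2$ in a class of functions that is closed under passing to smaller functions and whose nonnegative subharmonic members are constant. It therefore implies \ref{A1}. Condition (ii) there is \ref{A2}. A section bounded by a constant multiple of an admissible one is admissible.

Since $\varphi_\fc\colon\mathrm T\Sigma\to[\fc]$ is an isomorphism, there is a unique vector field $v$ with $\varphi_\fc(v)=\xi_\fc$. The normalized Jacobi field is
\begin{equation}\label{eq:zeta}
\zeta=\xi-\dd f(v)=\xi-\varphi(v)-\varphi(v)^\dagger .
\end{equation}
It vanishes exactly when $\xi$ is tangent to $f$.

\begin{lemma}\label{lem:flow}
There is a smooth path $\psi_t$ in $\operatorname{Diff}^0(\Sigma)$, with $\psi_0=\mathrm{id}$, such that the variation $(\rho_t,f_t\circ\psi_t)$ has Jacobi field $\zeta$.
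\end{lemma}

\begin{proof}
We need $\dot\psi_0=-v$, where $v$ may be incomplete. Take a smooth proper function $\beta\colon\Sigma\to\mathbb R$. The fields $-\cos^2(\beta)v$ and $-\sin^2(\beta)v$ are complete, because $\beta$ varies by at most $\pi$ along their trajectories. Let $\psi_t$ be the composition of their flows.
\end{proof}

\subsection{The Laplacian of a Jacobi field}

Choose local lifts $F_t$ of $f_t$, smooth in $t$. Multiplying $F_t$ on the right by the exponential of $t$ times an $\hz$-valued function, we arrange that $F_0^{-1}\dot F_0$ is orthogonal to $\hz$, so that it equals $\xi$. The $t$-derivative of $F_t^{-1}\dd F_t=A_t+\varphi_t+\varphi_t^\dagger$ at $t=0$ is
\begin{equation}\label{eq:Dxi}
\nabla\xi+[\varphi+\varphi^\dagger,\xi]=D\xi=\dot A+\dot\varphi+\dot\varphi^\dagger .
\end{equation}
Near a given point and for small $t$, the image of $\varphi_t$ is the complex line spanned by $\varphi_t(\partial_z)$. Hence $\varphi_t(\partial_\zb)=\mu_t\,\varphi_t(\partial_z)$ for smooth functions $\mu_t$ with $\mu_0=0$. Put $\mu=\dot\mu_0$, so that $\dot\varphi(\partial_\zb)=\mu\phi$. With $a=\dot A(\partial_z)\in\g_0$ and $b=\dot\varphi(\partial_z)\in\g_1$, equation \eqref{eq:Dxi} reads
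\begin{equation}\label{eq:Dxiz}
D_z\xi=\bar\mu\phi^\dagger+a+b,\qquad D_\zb\xi=b^\dagger-a^\dagger+\mu\phi .
\end{equation}

\begin{lemma}\label{lem:key}
The section $\eta=\pr_\fn\xi$ satisfies $P\eta=0$ and $|\nabla\eta|\leqslant C|\varphi||\xi|$, where $C$ is a constant.
\end{lemma}

\begin{proof}
Since $\nabla_z\phi^\dagger=0$ and $\nabla_\zb\phi=0$, the two expressions in \eqref{eq:P} can be written as
\[
P\xi=\nabla_z(D_\zb\xi)-[\phi^\dagger,D_z\xi]=\nabla_\zb(D_z\xi)-[\phi,D_\zb\xi].
\]
Insert \eqref{eq:Dxiz}. The terms $[\phi^\dagger,\bar\mu\phi^\dagger]$ and $[\phi,\mu\phi]$ vanish, so only the degrees $-1,0,1$ occur. The first expression gives the top row below, and the second gives the bottom row:
\begin{align*}
(P\xi)_1&=\nabla_z(\mu\phi), & (P\xi)_0&=-\nabla_za^\dagger-[\phi^\dagger,b],\\
(P\xi)_{-1}&=\nabla_\zb(\bar\mu\phi^\dagger), & (P\xi)_0&=\nabla_\zb a-[\phi,b^\dagger].
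\end{align*}
By the left column, $(P\xi)_{-1}=((P\xi)_1)^\dagger$. By the right column, $(P\xi)_0$ is skew-Hermitian. So $P\xi$ lies in $[\hz\oplus\fd]$, and $P\eta=0$ by \eqref{eq:commute}.

The right side of \eqref{eq:Dxi} also has values in $[\hz\oplus\fd]$. Projecting gives $\nabla\eta=-\pr_\fn[\varphi+\varphi^\dagger,\xi]$, which proves the bound.
\end{proof}

\subsection{Subharmonic functions}

The next lemma is needed only for \ref{A2}. Under \ref{A1}, and in particular on a closed surface, it is immediate.

\begin{lemma}\label{lem:liouville}
Let $\xi$ be admissible, and let $w$ be a smooth subharmonic function with $0\leqslant w\leqslant|\xi|^2$. Then $w$ is harmonic if either
\begin{enumerate}[label=(\roman*)]
\item $|\dd w|\leqslant C|\xi|^2|\varphi|$ for a constant $C$, or
\item $|\partial_zw|^2\leqslant w\,\partial_z\partial_\zb w$ in holomorphic coordinates.
\end{enumerate}
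\end{lemma}

\begin{proof}
Assume \ref{A2}, and take norms and integrals with respect to $g$. Let $\chi_r=\max(0,1-d/r)$, where $d$ is the distance to the centre of the balls. These Lipschitz functions have compact support, satisfy $|\dd\chi_r|\leqslant1/r$, and increase to $1$ as $r\to\infty$. In case (i),
\[
\int\chi_r\Delta w=-\int\langle\dd\chi_r,\dd w\rangle\leqslant\frac Cr\int_{B_r}|\xi|^2|\varphi| ,
\]
so $\Delta w=0$ by the first condition in \ref{A2}.

In case (ii), $\log(w+\epsilon)$ is subharmonic for every $\epsilon>0$, and hence so is $q=(w+\epsilon)^{p/4}$. Integrating $\chi_r^2\,q\Delta q\geqslant0$ by parts and using Cauchy--Schwarz gives $\int\chi_r^2|\dd q|^2\leqslant4\int q^2|\dd\chi_r|^2$. Letting $\epsilon\to0$, Fatou's lemma yields
\[
\int_{\{w>0\}}\chi_r^2\,|\dd(w^{p/4})|^2\leqslant\frac4{r^2}\int_{B_r}|\xi|^p .
\]
By the second condition in \ref{A2}, $\dd w=0$ on $\{w>0\}$. The zeros of $w$ are minima, so $\dd w=0$ everywhere.
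\end{proof}

\subsection{Proofs of the rigidity statements}

\begin{proposition}\label{prop:u}
If the Jacobi field $\xi$ is admissible, then $\xi=u+u^\dagger$ for a section $u$ of $[\g_1]$ satisfying
\begin{equation}\label{eq:u}
\nabla_\zb u=\mu\phi,\qquad[\phi,u]=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\pr_\fn\xi$. By Lemmas~\ref{lem:key} and~\ref{lem:bochner}, $w=|\eta|^2$ is subharmonic and satisfies the hypotheses of Lemma~\ref{lem:liouville}(i). So $w$ is harmonic, and $\eta=0$ by Lemma~\ref{lem:bochner}. Thus $\xi=u+u^\dagger$ with $u$ in $[\g_1]$.

As $\xi$ is now Hermitian, the Hermitian and skew-Hermitian parts of \eqref{eq:Dxi} are
\[
\nabla\xi=\dot\varphi+\dot\varphi^\dagger,\qquad[\varphi+\varphi^\dagger,\xi]=\dot A .
\]
Evaluating the first on $\partial_\zb$ and taking degree $1$ gives $\nabla_\zb u=\mu\phi$. Evaluating the second on $\partial_z$ gives $[\phi,u]+[\phi,u^\dagger]=a$. Here $[\phi,u]$ has degree $2\neq0$ and the other terms have degree $0$, so $[\phi,u]=0$.
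\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the variation is infinitesimally trivial, then $\xi$ is tangent to $f$, so $\zeta=0$, which is admissible.

Conversely, let $\zeta$ be admissible. By Lemma~\ref{lem:flow} we may reparameterize so that $\xi=\zeta$, and we must show that $\xi=0$. Proposition~\ref{prop:u} gives $\xi=u+u^\dagger$, now with $u_\fc=0$. Projecting $\nabla_\zb u=\mu\phi$ to the parallel line bundle $[\fc]$ gives $\mu\phi_\fc=0$, so $\mu=0$. Therefore $\nabla_\zb u=0$ and $[\phi,u]=0$, and $Pu=0$ by \eqref{eq:P}.

By \eqref{eq:bochner}, the function $w=|u|^2\leqslant|\xi|^2$ is subharmonic, and
\[
|\partial_zw|^2=|\langle\nabla_zu,u\rangle|^2\leqslant w\,|\nabla_zu|^2\leqslant w\,\partial_z\partial_\zb w .
\]
So $w$ is harmonic by Lemma~\ref{lem:liouville}(ii), and $u=0$ by Lemma~\ref{lem:bochner}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
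We check that $\zeta$ is admissible. Put $\kappa=|\phi|/|\phi_\fc|$. Then $|\varphi(v)|=\kappa|\xi_\fc|$, so $|\zeta|\leqslant(1+2\kappa)|\xi|$ by \eqref{eq:zeta}. This proves (b). In case (a), $\kappa$ is bounded on the support of $\xi$, and \ref{A1} holds by the maximum principle, so (b) applies.

In case (c), the map $\ad\phi\colon[\g_1]\to[\g_2]$ is holomorphic, and its kernel always contains $\phi$. The kernel equals $\CC\phi$ at one point, hence on a dense set. By Proposition~\ref{prop:u}, $u$ is a multiple of $\phi$ on that set. There $\xi$ is tangent to $f$, so $\zeta=0$ everywhere by continuity.
\end{proof}

\begin{remark}\label{rem:alt}
The rigidity of $n$-alternating surfaces \cite[Theorem 1.4]{LZ} is deduced there by applying \ref{LZ} to the associated cyclic surfaces, and these fall under case (c). Indeed, a degree one element $u$ is then determined by its blocks $u_i\colon L_{i-1}\to L_i$, $1\leqslant i\leqslant n$, where $L_0,\dots,L_{n-1}$ are line bundles. The blocks $\phi_1,\dots,\phi_{n-1}$ of the Higgs field are not identically zero. At a point where none of them vanishes, $[\phi,u]=0$ gives $u_{i+1}=\phi_{i+1}u_i\phi_i^{-1}$ for $1\leqslant i<n$. So $u$ is determined by $u_1$, and the centralizer is a line. That application therefore needs no additional hypothesis.
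\end{remark}

\appendix
\section{A counterexample}

We prove Theorem~\ref{thm:counter} by moving a compact complex curve in a product of two curves of genus two, and deleting the zeros of $\varphi_\fc$.

\paragraph{The cyclic space.}
Let $G=\mathrm{PSL}_2\CC\times\mathrm{PSL}_2\CC$, let $\Theta$ be conjugation by $\operatorname{diag}(e^{2\pi\mathrm i/m},1)$ in each factor, and let $\dagger$ be the conjugate transpose. With $\mathsf e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, we have $\g_1=\CC\mathsf e\oplus\CC\mathsf e$, and $H^\Theta$ is the compact diagonal torus. Take $U=H^\Theta$ and $\fc=\CC\cdot(\mathsf e,0)$.

The space $\XX$ contains the bidisc $\DD^2=(\mathrm{PSU}_{1,1}/\mathrm U_1)^2$. A map $(w_1,w_2)$ into $\DD^2$ has the lift with factors $(1-|w_i|^2)^{-1/2}\left(\begin{smallmatrix}1&w_i\\\bar w_i&1\end{smallmatrix}\right)$. For this lift $F^{-1}\dd F=A+\varphi+\varphi^\dagger$, where $A$ is $\hz$-valued and
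\[
\varphi=\left(\frac{\dd w_1}{1-|w_1|^2}\,\mathsf e,\ \frac{\dd w_2}{1-|w_2|^2}\,\mathsf e\right).
\]
So an immersion into $\DD^2$ whose tangent planes are complex lines is a cyclic surface. It is $\fc$-cyclic when $\dd w_1$ has no zeros.

\paragraph{The variation.}
Let $B_1,B_2\subset\CC$ be disjoint sets of six points. Let $\pi_i\colon C_i\to\mathbb{CP}^1$ be the double cover branched over $B_i$, and uniformize it as $C_i=\Gamma_i\backslash\DD$. For small real $t$, put
\[
S_t=\{(x,y)\in C_1\times C_2\mid\pi_2(y)=\pi_1(x)+t\},\qquad R=\{(x,y)\in C_1\times C_2\mid\pi_2(y)\in B_2\},
\]
with $\infty+t=\infty$. Since $B_1+t$ misses $B_2$, the curve $S_t$ is smooth. The projection $S_t\to C_1$ is a double cover ramified exactly at the twelve points of $S_t\cap R$. In particular $S_t$ is connected.

Choose $\chi\in C_c^\infty(\CC,\mathbb R)$ equal to $0$ near $B_1$ and to $1$ near $B_2$. For small $t$, the maps
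\[
h_t^1(z)=z-t\chi(z),\qquad h_t^2(z)=h_t^1(z)+t
\]
are diffeomorphisms of $\mathbb{CP}^1$, and $h_t^i$ is the identity near $B_i$. So $h_t^i$ lifts to a smooth isotopy of $C_i$ starting at the identity. The product $\iota_t$ of these two isotopies maps $S_0$ onto $S_t$ and preserves $R$.

Let $\Sigma=S_0\setminus R$, and lift the isotopy $\iota_t|_\Sigma$ to $f_t\colon\widetilde\Sigma\to\DD^2$. Each $f_t$ is $\fc$-cyclic. All of them are equivariant under the same representation $\rho\colon\pi_1(\Sigma)\to\Gamma_1\times\Gamma_2<G$.

\paragraph{The surface $f_0$ is irreducible.}
A proper Levi subgroup of $G$ projects onto a maximal complex torus in one of the two factors. The orbits of such a torus in hyperbolic $3$-space are a geodesic and the flat cylinders equidistant from it. The corresponding component of $f_0$ is a nonconstant holomorphic map to $\DD$, so its image in hyperbolic $3$-space is an open part of a totally geodesic plane. No orbit of the torus contains such a set.

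\paragraph{The Jacobi field is admissible.}
The field $\xi$ is the restriction of the smooth field $\dot\iota_0$ along the compact curve $S_0$, so $|\xi|$ is bounded. The surface $X$ is a compact Riemann surface minus finitely many points, so subharmonic functions on it that are bounded above are constant. Hence $\xi$ satisfies \ref{A1} and condition (i) of \cite{LZ}; this is the first case listed in \cite[Proposition 5.9]{LZ}.

The complete hyperbolic metric $g$ of $X$ has finite area, and $|\varphi|_g$ is bounded by the Schwarz--Pick lemma. Both integrands in \ref{A2} are thus integrable over $X$, and \ref{A2} holds as well.

\paragraph{The variation is not infinitesimally trivial.}
Away from the points over $\infty$, the function $\pi_2(y)-\pi_1(x)$ equals $t$ on $S_t$. Its differential is therefore $0$ on $\mathrm TS_0$ and $1$ on $\xi$. So $\xi$ is not tangent to the surface, and no reparameterization makes it vanish. This proves Theorem~\ref{thm:counter}.\qed

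\begin{remark}
In this example the first component of $\zeta$ is zero, and the second is $\pi_2'(y)^{-1}\partial_y$ in a local coordinate $y$ on $C_2$. It has a simple pole at each puncture. So $\xi$ is bounded while $\zeta$ is not, in agreement with Theorem~\ref{thm:main}.
\end{remark}

\end{document}
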